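# Unitarity and smooth Schubert varieties at every infinitesimal character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Erickson, Hunziker and Jiang showed that unitary highest weight modules of infinitesimal character ρ correspond to connected Dynkin subdiagrams, and hence to smooth Schubert varieties. We extend this to all infinitesimal characters, including singular and nonintegral ones, by one criterion valid in all Hermitian types. Every reduction point satisfies an inequality involving an associated Schubert variety. Equality is equivalent to unitarity and forces the variety to be smooth. We deduce a sharp bound on the number of unitary highest weight modules with a given infinitesimal character. At ρ, in simply laced types, we also recover the singular locus of the Schubert variety from the invariant Hermitian form.

## 1. Introduction

Let $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ be the complexification of a simple real Lie algebra $\mathfrak g_{\mathbb R}$ of Hermitian type and real rank $r$. We use the following notation.

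- $\Phi$, $\Phi_c$, $\Phi_n$ are the roots of $\mathfrak g$, $\mathfrak k$, $\mathfrak p^+$, and $\Phi^+=\Phi_c^+\cup\Phi_n$. Correspondingly, $\rho=\rho_c+\rho_n$.
- $W\supset W_c$ are the Weyl groups, and $w_c$ is the longest element of $W_c$.
- $\alpha$ is the noncompact simple root and $\beta=w_c\alpha$ is the highest root. We normalize $(\beta,\beta)=2$ and put $h^\vee=(\rho,\beta)+1$.
- $\zeta$ is the weight that pairs to $0$ with $\Phi_c$ and to $1$ with $\Phi_n$.
- $\Gamma$ is the Dynkin diagram, marked at $\alpha$. A *subdiagram* of a marked diagram is either empty, or connected and contains the marked node.

Highest weights $\lambda$ are always $\Phi_c^+$-dominant integral and real; reality is necessary for unitarity. Let $F(\lambda)$ be the simple $\mathfrak k$-module, $N(\lambda)$ the generalized Verma module, and $L(\lambda)$ its simple quotient. Put
$$\Lambda=\lambda+\rho,\qquad z=(\Lambda,\beta).$$
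Call $\lambda$ a *reduction point* if $N(\lambda)$ is reducible. Unitarity refers to the simply connected group. In simply laced types put $c=1,\,2,\,n-2,\,3,\,4$ for $\mathfrak{su}(p,q)$, $\mathfrak{so}^*(2n)$, $\mathfrak{so}(2,2n-2)$, $\mathfrak e_{6(-14)}$, $\mathfrak e_{7(-25)}$ respectively.

### 1.1. Previous results

Enright–Howe–Wallach [EHW] and Jakobsen [Ja] classified the unitary $L(\lambda)$ along the lines $\lambda+\mathbb R\zeta$. The infinitesimal character varies along these lines. The strongest related results known to me are the following.

- Bai–Erickson–Hunziker–Jiang [BEHJ] give a bijection between subdiagrams of $\Gamma$ and unitary $L(\lambda)$ of infinitesimal character $\rho$. At that character, unitarity is equivalent to smoothness of the Schubert variety.
- Pandžić–Prlić–Souček–Tuček, partly with Savin, describe the unitary modules with fixed infinitesimal character type by type, by lists of parameters [PPST1, PPSST, PPST2]. The last paper, from 2026, treats regular and singular integral characters of $\mathfrak{su}(p,q)$ and $\mathfrak{so}^*(2n)$. For $\mathfrak{su}(p,q)$ it also locates these modules in Hasse diagrams.
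- Bai–Hunziker [BaH] give a uniform numerical criterion for unitarity when the associated variety of $L(\lambda)$ is not all of $\mathfrak p^+$.
- Unitary modules are Kostant modules [E], and Kostant modules in integral blocks are parametrized by subdiagrams [BoH]. This is a necessary condition for unitarity, but not a sufficient one.

We remove the hypothesis on the infinitesimal character in [BEHJ], and assume nothing about the associated variety. As in [BEHJ], the classification [EHW] is an input.

### 1.2. The Schubert variety of a weight

Let $S=\{\sigma\in\Phi^+:(\Lambda,\sigma)=0\}$, a subset of $\Phi_n$. Following Enright and Enright–Shelton [E, ES], consider the roots $\mu$ such that

1. $(\Lambda,\mu^\vee)\in\mathbb Z$ and $\mu\perp S$;
2. $\mu$ is short, in case $\Phi$ has two root lengths and $S$ contains a long root.

These form a root system. Let $R=R(\lambda)$ be the union of its components that meet $\Phi_n$. We will see that $R$ is empty or irreducible. Note that $\Lambda$ is regular on $R$.

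If $R\ne\emptyset$, then $R^+=R\cap\Phi^+$, $R_c=R\cap\Phi_c$ and $R_n=R\cap\Phi_n$ define a Hermitian pair. Write $\Gamma_R$ for its marked diagram, $\theta_R$ for its highest root, and $\rho_R=\rho_{R,c}+\rho_{R,n}$. Let $\gamma\mapsto\gamma^*$ denote the longest element of $W(R_c)$. It reverses the order on $R_n$.

Schubert varieties in the compact Hermitian symmetric space of $R$ correspond to lower order ideals of $R_n$ [EHP]. The smooth ones are exactly the varieties $X_J$ with ideal $R_J\cap R_n$, where $J$ is a subdiagram of $\Gamma_R$ and $R_J$ is its root system [Ho, Prop. 2.11]. Let $\theta_J$ be the highest root of $R_J$.

The set
$$P=P(\lambda)=\{\gamma\in R_n:(\Lambda,\gamma)>0\}$$
is an upper order ideal. Define $X(\lambda)$ to be the Schubert variety with ideal $P^*$. If $R=\emptyset$, let $X(\lambda)$ be a point. At infinitesimal character $\rho$, this is the variety used in [BEHJ]. Finally put
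$$\operatorname{ht}X(\lambda)=\max_{\gamma\in P}(\rho_R,\gamma^*),\qquad
\kappa=\frac12\Big(h^\vee-\frac{(\theta_R,\theta_R)}2\,h_R^\vee\Big),$$
where $h_R^\vee$ is the dual Coxeter number of $R$.

### 1.3. Results

**Theorem A.** *Let $\mathfrak g_{\mathbb R}$ be of any Hermitian type, and let $\lambda$ have any infinitesimal character.*

1. *$X(\lambda)$ is a point if and only if $N(\lambda)$ is irreducible. In that case $L(\lambda)$ is unitary if and only if $X(\lambda-t\zeta)$ is a point for all $t\ge0$.*
2. *If $X(\lambda)$ is not a point, then*
$$(\lambda+\rho,\beta)\ \ge\ \kappa+\operatorname{ht}X(\lambda).\tag{1}$$
*Equality holds if and only if $L(\lambda)$ is unitary, and equality implies that $X(\lambda)$ is smooth.*

Part 1 restates classical facts in this language. The new criterion is part 2. In simply laced types $\kappa=c|S|$. So a reduction point is unitary exactly when $X(\lambda)=X_J$ is smooth and
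$$z=h_J-1+c|S|,$$
where $h_J$ is the Coxeter number of $J$.

The *class* of $\lambda$ is the set of highest weights $\mu$ with $\mu+\rho\in W_c\,W(R)\Lambda$. Let $\Lambda^-$ be the $R^+$-antidominant element of $W(R)\Lambda$. For a subdiagram $J\subset\Gamma_R$, let $w_J$ be the longest element of $W(R_J)$, and define $\lambda_J$ by
$$\lambda_J+\rho=\text{the $\Phi_c^+$-dominant $W_c$-conjugate of }w_J\Lambda^- .$$
Call a nonempty $J$ *balanced* if
$$\max_{\gamma\in\Phi_n}(w_J\Lambda^-,\gamma)=\kappa+(\rho_R,\theta_J).$$
Call $\emptyset$ balanced if $\lambda_\emptyset$ lies below the first reduction point on its line.

**Theorem B.** *The highest weights with a given infinitesimal character form at most two classes. For each class, $J\mapsto L(\lambda_J)$ is a bijection*
$$\{\text{balanced subdiagrams of }\Gamma_R\}\longrightarrow\{\text{unitary modules in the class}\},$$
*and $X(\lambda_J)=X_J$.*

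At $\rho$ we have $R=\Phi$ and every subdiagram is balanced. This recovers [BEHJ, Theorem 1.1].

Let $u(\chi)$ be the number of unitary highest weight modules with infinitesimal character $\chi$, and let $d(\Gamma)$ be the number of subdiagrams of $\Gamma$.

**Corollary C.** *Suppose $\mathfrak g$ has rank at least $2$. If $\mathfrak g$ is not of type $C_n$, then $u(\chi)\le d(\Gamma)$, with equality exactly for $\chi=\rho$. In type $C_n$ (including $B_2$), $u(\chi)\le 2n$, with equality exactly for the character $(n-\frac12,\dots,\frac12)$ of the Weil representation.*

In simply laced types the singular case reduces canonically to the regular one.

**Theorem D.** *Let $\Phi$ be simply laced and let $\lambda$ be a reduction point. Let $\lambda^\flat$ be the restriction of $\lambda+c|S|\zeta$ to the Hermitian pair $R$. Then $\lambda^\flat+\rho_R$ is regular integral and $X(\lambda^\flat)=X(\lambda)$. The module $L(\lambda)$ is unitary if and only if $L(\lambda^\flat)$ is unitary and $(\lambda,\beta-\theta_R)=0$.*

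The last result strengthens [BEHJ] at $\rho$ itself. Normalize the invariant Hermitian form on $L(\lambda)$ to be positive on $F(\lambda)$.

**Theorem E.** *Let $\Phi$ be simply laced, let $L(\lambda)$ have infinitesimal character $\rho$, and put $X=X(\lambda)$. There is an explicit injection $\tau\mapsto Y_\tau$ from the negative $\mathfrak k$-types in $\mathfrak p^-F(\lambda)\subset L(\lambda)$ to the Schubert subvarieties of $X$, such that*
$$\operatorname{Sing}X=\bigcup_\tau Y_\tau .$$
*On $\tau$, the invariant form is $1-\operatorname{codim}_XY_\tau$ times the standard positive form of $\mathfrak p^-\otimes F(\lambda)$.*

**Examples.**

- For $\mathfrak{su}(3,3)$, both $\Lambda=(4,3,1\,|\,4,2,1)$ and $\Lambda=(5,3,1\,|\,5,2,1)$ have $X(\lambda)=\mathbb P^1$ and $\kappa=2$. They have $z=3$ and $z=4$, so only the first is unitary. Smoothness alone is therefore not sufficient.
- The odd Weil module, for $n\ge 2$, has $\Lambda=(n-\frac12,\dots,\frac32,-\frac12)$. Here $X(\lambda)$ is the spinor variety of $D_n$, and (1) reads $n-\frac12=1+(n-\frac32)$. Using $\Phi$ in place of $R$ would give the singular Schubert divisor of the Lagrangian Grassmannian. Passing to $R$ is therefore necessary.

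## 2. Preliminaries

### 2.1. Quoted results

**Jantzen's criterion** [Hu, §9.13]. Let $\Psi=\{\gamma\in\Phi_n:(\Lambda,\gamma^\vee)\in\mathbb Z_{>0}\}$ and $\Theta_\gamma=\sum_{u\in W_c}\operatorname{sgn}(u)e^{us_\gamma\Lambda}$. Then $N(\lambda)$ is irreducible if and only if $\sum_{\gamma\in\Psi}\Theta_\gamma=0$.

**The classification** [EHW]; see also [PPST1, PPSST]. On each line $\lambda+\mathbb R\zeta$, the unitary weights are those below the first reduction point, together with the following reduction points.

- *Simply laced types.* Take the subsystem generated by $\beta$ and the compact roots orthogonal to $\lambda$, and let $Q$ be its component containing $\beta$. Let $h_Q$ and $r_Q$ be its Coxeter number and real rank. The unitary reduction points are $z=h_Q-1-jc$ for integers $0\le j<r_Q$.
- *Type $C_n$.* Let $q=\#\{i:\lambda_i=\lambda_1\}$ and $q'=\#\{i:\lambda_i\ge\lambda_1-1\}$. They are given by $2z\in\mathbb Z$ and $q'+1\le2z\le q+q'$.
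- *Type $B_n$.* Write $\Lambda=(x;a_2,\dots,a_n)$, and let $a_2,\dots,a_p$ be the longest initial string decreasing in steps of $1$. They are:
  - (i) $a_p>1$ and $x=1-a_p$;
  - (ii) $p=n$ and $\{x,a_n\}=\{\frac12,1\}$;
  - (iii) $\lambda=0$.

**Orthogonal roots** [Mo, RRS]. Let $\Phi$ be simply laced. The group $W_c$ is transitive on sequences of pairwise orthogonal roots in $\Phi_n$ of a given length, and the maximal sequences have length $r$. If $\gamma,\sigma\in\Phi_n$ are orthogonal, then
$$A(\gamma,\sigma)=\{\delta\in\Phi_c:(\delta,\gamma)=1,\ (\delta,\sigma)=-1\}$$
has $2c$ elements. This number is the usual restricted root multiplicity.

### 2.2. An identity and two lemmas

The weight $2\rho_n=\rho+w_c\rho$ takes the constant value $(\rho,\beta)+(\rho,\alpha)=h^\vee$ on $\Phi_n$. The same computation in $R$ gives $\kappa=(\rho_n-\rho_{R,n},\gamma)$ for all $\gamma\in R_n$. For $\gamma\in R_n$ define
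$$v(\gamma)=(\lambda+\rho_R,\gamma)+\kappa=(\Lambda,\gamma)-(\rho_c-\rho_{R,c},\gamma).\tag{2}$$
We have $(\rho_R,\gamma^*)=(\rho_{R,n}-\rho_{R,c},\gamma)$ and $(\rho,\beta)=(2\rho_n,\gamma)-1$. Hence
$$z-\kappa-(\rho_R,\gamma^*)=(\lambda,\beta-\gamma)+v(\gamma)-1.\tag{3}$$
Here $(\lambda,\beta-\gamma)\ge0$, since $\beta-\gamma$ is a sum of compact simple roots.

**Lemma 1.** *For $w\in W(R)$, the weight $w\Lambda$ is $\Phi_c$-regular and $\Phi_c$-integral. If $w,w'\in W(R)$ and $w'\Lambda\in W_cw\Lambda$, then $w'w^{-1}\in W(R_c)$.*

*Proof.* The roots orthogonal to $w\Lambda$ are $\pm wS=\pm S$, and $w\Lambda-\Lambda$ lies in the root lattice. This proves the first claim.

Suppose $uw\Lambda=w'\Lambda$ with $u\in W_c$. Then $s=uww'^{-1}$ fixes $w'\Lambda$, so it is a product of reflections in $S$. Since $u\zeta=\zeta$, we get $s^{-1}\zeta-\zeta=w'w^{-1}\zeta-\zeta$. The two sides lie in the spans of $S$ and $R$, which are orthogonal. So $w'w^{-1}$ fixes $\zeta$ and lies in $W(R_c)$. ∎

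In particular, the $\Theta_\gamma$ with $\gamma\in P$ are nonzero and have disjoint supports, because the weights $s_\gamma\zeta$ are distinct. By §2.1, Theorem A(1) will therefore follow once we check that
$$\sum_{\gamma\in\Psi\setminus P}\Theta_\gamma=0.\tag{4}$$

**Lemma 2.** *If $\nu$ is $\Phi_c^+$-dominant, then*
$$\{\gamma\in\Phi_n:(\nu,\gamma)=(\nu,\beta)\}=w_c(\Phi_J\cap\Phi_n),$$
*where $J$ is the component of $\alpha$ in $\{\alpha\}\cup\{\delta\text{ compact simple}:(\nu,w_c\delta)=0\}$.*

*Proof.* The vector $w_c\gamma-\alpha$ is a nonnegative combination of compact simple roots $\delta$, and each satisfies $(\nu,w_c\delta)\le0$. So $(\nu,\gamma-\beta)=0$ if and only if $(\nu,w_c\delta)=0$ for every $\delta$ that occurs. Finally, the support of the root $w_c\gamma$ is connected. ∎

## 3. Theorems A and D in simply laced types

If $\lambda$ is not integral, then $\Psi=R=\emptyset$ and there is nothing more to prove. Assume $\lambda$ is integral.

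### 3.1. Root combinatorics

Any two roots of $\Phi_n$ have nonnegative inner product, because their sum is not a root. The roots in $S$ are pairwise orthogonal, since otherwise a difference of two of them would be a compact root orthogonal to $\Lambda$. Put $k=|S|$. Then $R\neq\emptyset$ if and only if $k<r$.

If $\gamma\in\Psi\setminus P$, then $(\gamma,\sigma)=1$ for some $\sigma\in S$. The compact root $s_\gamma\sigma$ is orthogonal to $s_\gamma\Lambda$, so $\Theta_\gamma=0$. This proves (4).

For $\gamma\in\Phi_n$ put $A(\gamma)=\{\delta\in\Phi_c:(\delta,\gamma)=1\}$. We call $(\Lambda,\mu)$ the *value* of a root $\mu$. A compact root has nonzero value, and it is a positive root exactly when its value is positive. Part (b) of the next lemma is a variant of [Ja, Lemma 4.1].

**Lemma 3.**

*(a) Given pairwise orthogonal roots in $\Phi_n$, a compact root has inner product $1$ with at most one of them, and $-1$ with at most one of them.*

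*(b) Distinct elements of $A(\gamma)$ have inner product $0$ or $1$, and no three are pairwise orthogonal.*

*(c) Distinct elements of $A(\gamma)$ with the same value are orthogonal. So each value occurs at most twice.*

*Proof.* (a) Suppose $\gamma_1\perp\gamma_2$ and $(\delta,\gamma_1)=(\delta,\gamma_2)=1$. Then $\gamma_1-\delta$ and $\gamma_2$ lie in $\Phi_n$ and have inner product $-1$, which is impossible. Apply the same argument to $-\delta$.

(b) We have $(\delta,\delta')=(\gamma-\delta,\gamma-\delta')\ge0$. If $\delta_1,\delta_2,\delta_3$ were pairwise orthogonal, then $\gamma-\delta_1-\delta_2$ and $\gamma-\delta_3$ would lie in $\Phi_n$ and have inner product $-1$.

(c) Otherwise their difference is a compact root of value $0$. ∎

If $\gamma,\gamma'\in R_n$ are orthogonal, any $\delta\in A(\gamma,\gamma')$ is orthogonal to $S$ by (a). So $\gamma$ and $\gamma'$ lie in the same component, and $R$ is irreducible or empty. For $\gamma\in R_n$, part (a) also gives
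$$A(\gamma)\setminus R=\bigsqcup_{\sigma\in S}A(\gamma,\sigma).\tag{5}$$
Now $(2\rho_n,\gamma)=2+|A(\gamma)|$, and the analogous formula holds in $R$. Therefore $\kappa=kc$.

The next lemma is the key step.

**Lemma 4.** *Let $\gamma\in R_n$ have value $\ell$. Let $T(\gamma)$ be the set of roots in $A(\gamma)\setminus R$ whose value lies strictly between $0$ and $\ell$. Then $v(\gamma)$ is a nonzero integer with the same sign as $\ell$. Moreover, $v(\gamma)=1$ if and only if $\ell>0$ and $T(\gamma)$ contains two roots of each value $1,\dots,\ell-1$.*

*Proof.* For $\sigma\in S$, the map $\delta\mapsto\delta'=\gamma-\sigma-\delta$ is an involution of $A(\gamma,\sigma)$. It has no fixed points, since $(\delta,\delta')=0$. By (5), the set $A(\gamma)\setminus R$ is thus divided into pairs whose values add up to $\ell$. In each pair, either the values have opposite signs or both roots lie in $T(\gamma)$. Hence $|T(\gamma)|$ is even, and
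$$2(\rho_c-\rho_{R,c},\gamma)=\sum_{\delta\in A(\gamma)\setminus R}\operatorname{sgn}(\Lambda,\delta)=\operatorname{sgn}(\ell)\,|T(\gamma)|.$$
By (2),
$$v(\gamma)=\operatorname{sgn}(\ell)\big(|\ell|-\tfrac12|T(\gamma)|\big).$$
Lemma 3(c) gives $|T(\gamma)|\le2(|\ell|-1)$, with equality exactly when every intermediate value occurs twice. ∎

So $v\ge1$ on $P$, and (3) proves inequality (1). Call $\gamma\in R_n$ *tight* if
$$(\lambda,\beta-\gamma)=0\quad\text{and}\quad v(\gamma)=1.$$
Tight roots lie in $P$. By (3), equality holds in (1) if and only if a tight root exists.

### 3.2. Equality implies smoothness

Let $\gamma_0$ be tight, and put $E=\{\gamma\in R_n:(\lambda,\gamma)=(\lambda,\beta)\}$. This set contains $\gamma_0$, and hence $\theta_R$. Lemma 2, applied in $R$, gives $E^*=R_J\cap R_n$ for a subdiagram $J$. We show that $P=E$, which means that $X(\lambda)=X_J$.

On $E$, the function $v$ equals the height in $R$ plus a constant. Its values therefore form an interval of integers. This interval contains $1$, and it does not contain $0$ by Lemma 4. So $E\subset P$, and $\gamma_0$ is the least element $\theta_J^*$ of $E$.

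Suppose $\gamma$ is a maximal element of $P\setminus E$. Since $\gamma\ne\theta_R$, there is a simple root $\varepsilon$ of $R_c$ with $\gamma+\varepsilon\in R_n$. By maximality $\gamma+\varepsilon\in E$, so $(\lambda,\varepsilon)>0$.

Choose a chain in $E$ descending from $\gamma+\varepsilon$ to $\gamma_0$ by simple roots of $R_c$. These simple roots are orthogonal to $\lambda$, so none of them is $\varepsilon$. The inner product with $\varepsilon$ therefore cannot decrease along the chain. It starts at $1$, so it equals $1$ throughout.

Subtracting $\varepsilon$ now gives a chain in $R_n$ from $\gamma$ to $\gamma_0-\varepsilon$, along which $v$ decreases in steps of $1$. But
$$v(\gamma)>0,\qquad v(\gamma_0-\varepsilon)=-(\lambda,\varepsilon)<0.$$
So $v$ vanishes somewhere on $R_n$, contradicting Lemma 4. Hence $P=E$.

### 3.3. Equality is equivalent to unitarity

**Lemma 5.** *A scalar weight $\lambda=-m\zeta$ with $m\in\mathbb Z$ has a tight root if and only if $m=jc$ for an integer $0\le j<r$.*

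*Proof.* Here $S$ is the set of roots of height $m$ in $\Phi_n$, and
$$v(\gamma)=(\rho_R,\gamma)+kc-m.$$
If $R\ne\emptyset$, the heights $(\rho_R,\gamma)$ form an interval of integers starting at $1$. Since $v$ never vanishes, it takes the value $1$ exactly when $m=kc$. So a tight root exists if and only if $k<r$ and $m=kc$.

It remains to see that $\Phi_n$ has exactly $j$ roots of height $jc$ for $0\le j<r$. This is trivial for $j=0$. The other cases are as follows.

- For $\mathfrak{su}(p,q)$, these roots form the $j$-th antidiagonal of a $p\times q$ rectangle.
- For $\mathfrak{so}^*(2n)$, they are $e_{n-i}+e_{n-2j+i}$ with $0\le i<j$.
- For $\mathfrak{so}(2,2n-2)$, the only one of height $n-2$ is $e_1-e_{n-1}$.
- For $E_6$ there is one of height $3$. For $E_7$ there is one of height $4$ and there are two of height $8$.

For the last item, recall that the number of positive roots of height $m$ is the number of exponents that are at least $m$. The exponents of $D_5$, $E_6$, $E_7$ are $(1,3,4,5,7)$, $(1,4,5,7,8,11)$, $(1,5,7,9,11,13,17)$. ∎

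**Lemma 6.** *Let $\gamma\in\Phi_n$ and $\ell\ge1$. Suppose $A(\gamma)$ contains two roots of each value $1,\dots,\ell-1$. Then $(\lambda,\delta)=0$ for every $\delta\in A(\gamma)$ with value in $[1,\ell]$.*

*Proof.* A compact root $\delta$ of value $1$ is positive, and $(\lambda,\delta)+(\rho,\delta)=1$ forces $(\lambda,\delta)=0$.

Now let $\delta\in A(\gamma)$ have value $t$ with $2\le t\le\ell$. By Lemma 3(b) and (c), one of the two roots of value $t-1$, say $\delta_1$, satisfies $(\delta,\delta_1)=1$. Then $\delta-\delta_1$ is a compact root of value $1$, and we conclude by induction on $t$. ∎

Return to an arbitrary integral $\lambda$. The system $Q$ of §2.1 is $w_c\Phi_J$, with $J$ as in Lemma 2 for $\nu=\lambda$. Thus
$$Q_n:=Q\cap\Phi_n=\{\gamma\in\Phi_n:(\lambda,\beta-\gamma)=0\}.$$
The compact simple roots of $Q$ are simple in $\Phi$ and orthogonal to $\lambda$, and the highest root of $Q$ is $\beta$. So on $Q$ we have
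$$\Lambda=\rho_Q-m\zeta,\qquad m=h_Q-1-z.$$

If $r_Q\ge2$, then $Q$ has the same constant $c$ as $\Phi$. Indeed, let $\gamma,\sigma\in Q_n$ be orthogonal and let $\delta\in A(\gamma,\sigma)$. The roots $\gamma-\delta$ and $\sigma+\delta$ have sum $\gamma+\sigma$, so both maximize $\lambda$ on $\Phi_n$. Hence $\delta\in Q$.

**Lemma 7.** *A root is tight for $\lambda$ in $\Phi$ if and only if it is tight for the scalar weight $-m\zeta$ in $Q$.*

*Proof.* Roots of $Q$ have the same values in both settings. In particular, the positive singular roots for $Q$ are $S\cap Q$. We use the criterion of Lemma 4.

Let $\gamma$ be tight in $\Phi$. Then $\gamma\in Q_n$, and Lemma 6 shows that $T(\gamma)$ is orthogonal to $\lambda$. For each pair $\delta,\delta'\in T(\gamma)$ from the proof of Lemma 4, the roots $\gamma-\delta$, $\gamma-\delta'$ and $\sigma=\gamma-\delta-\delta'$ therefore lie in $Q_n$. So $T(\gamma)$ is contained in the corresponding set for $Q$, and $\gamma$ is tight in $Q$.

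Conversely, let $\gamma$ be tight in $Q$, with value $\ell$. The hypothesis of Lemma 6 then holds in $\Phi$. Suppose $\sigma\in S$ is not orthogonal to $\gamma$. Then $\gamma-\sigma\in A(\gamma)$ has value $\ell$, so it is orthogonal to $\lambda$. Thus $\sigma\in Q_n$, which contradicts $\gamma\perp S\cap Q$. Hence $\gamma\in R_n$. The set $T(\gamma)$ contains the corresponding set for $Q$, so $\gamma$ is tight in $\Phi$. ∎

By Lemmas 5 and 7, a tight root exists if and only if $z=h_Q-1-jc$ with $0\le j<r_Q$. These are exactly the unitary reduction points. This proves Theorem A in simply laced types.

### 3.4. Proof of Theorem D

The weight $\lambda^\flat$ is $R_c^+$-dominant integral, and $(\lambda^\flat+\rho_R,\gamma)=v(\gamma)$ for $\gamma\in R_n$. By Lemma 4, $\lambda^\flat+\rho_R$ is regular integral and $P(\lambda^\flat)=P(\lambda)$. The weights $\lambda$ and $\lambda^\flat$ have the same function $v$. Finally,
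$$(\lambda,\beta-\gamma)=(\lambda,\beta-\theta_R)+(\lambda^\flat,\theta_R-\gamma),$$
and both summands are nonnegative. So $\lambda$ has a tight root if and only if $\lambda^\flat$ has one and $(\lambda,\beta-\theta_R)=0$. ∎

## 4. Theorem A in types C and B

### 4.1. Type $C_n$

Write $\Lambda=\sum a_ie_i$ with $a_1>\dots>a_n$. Our normalization gives $(e_i,e_i)=\frac12$ and $z=a_1$. If $2z\notin\mathbb Z$, then $\Psi=R=\emptyset$. So assume $2z\in\mathbb Z$.

Call a nonzero entry $a$ *paired* if $-a$ is also an entry, and *single* otherwise. Suppose there are $k$ pairs and $m$ singles. The system $R$ is supported on the coordinates of the singles:

| Case | Entries | $n$ | $R$ | $\kappa$ |
|---|---|---|---|---|
| I | integers, none zero | $m+2k$ | $C_m$ | $k$ |
| II | integers, one zero | $m+2k+1$ | $D_m$ | $k+\frac32$ |
| III | in $\frac12+\mathbb Z$ | $m+2k$ | $D_m$ | $k+1$ |

Here $C_0$, $D_0$, $D_1$ are empty, and $D_2$ stands for its noncompact factor $A_1$.

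We check (4). If $\gamma\in\Psi$ involves a paired entry, then $s_\gamma\Lambda$ has a repeated entry and $\Theta_\gamma=0$. The only other elements of $\Psi\setminus P$ occur in case II. They are $2e_i$ and $e_i+e_j$, where $a_i$ is a positive single and $a_j=0$. Their reflections of $\Lambda$ differ by a transposition, so the two terms cancel.

Now assume $P\ne\emptyset$. List the singles as $b_1,\dots,b_m$ in order of increasing absolute value, and let $i$ be the largest index with $b_i>0$. In cases II and III we have $i\ge2$.

The singles $b_1,\dots,b_i$ are the $i$ largest ones. Let $P_i$ be the set of roots in $R_n$ supported on their coordinates. Then $P\subset P_i$, and $P_i^*=R_J\cap R_n$ for the standard subdiagram $J$ of type $C_i$ or $D_i$. We have $(\rho_R,\theta_J)=i$ in type $C_i$, and $(\rho_R,\theta_J)=i-\frac32$ in type $D_i$. Put $\epsilon=\frac12$ in case III and $\epsilon=0$ otherwise. Then
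$$\kappa+\operatorname{ht}X(\lambda)\ \le\ k+i-\epsilon\ \le\ z.\tag{6}$$
The second inequality holds because $|b_1|,\dots,|b_i|$ and the $k$ positive paired entries are distinct positive elements of $z-\mathbb Z_{\ge0}$. This proves (1).

Equality holds throughout (6) if and only if both of the following hold.

- (a) $P=P_i$. Equivalently, $b_1,\dots,b_i>0$ in case I, and $b_2,\dots,b_i>0$ in cases II and III.
- (b) The $k+i$ numbers above exhaust the positive elements of $z-\mathbb Z_{\ge0}$.

Condition (a) gives $X(\lambda)=X_J$, so equality implies smoothness.

With $q,q'$ as in §2.1, put $g=z-q$. The entries of $\Lambda$ begin with $z,\dots,g+1$, followed by the possibly empty string $g-1,\dots,z-q'$. Neither $g$ nor $z-q'-1$ is an entry. A reduction point is unitary if and only if $z-q'\le-g$, that is,
$$g\le0,\quad\text{or}\quad g>0\text{ and }g-1,g-2,\dots,-g\text{ are all entries}.\tag{7}$$

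Assume (a) and (b). If $b_1>0$, every positive element of $z-\mathbb Z_{\ge0}$ is an entry, so $g\le0$. If $b_1<0$, we are in case II or III and $g=|b_1|$. All smaller positive elements of $z-\mathbb Z_{\ge0}$ are then paired entries, so (7) holds.

Conversely, assume (7). If $g\le0$, every positive element of $z-\mathbb Z_{\ge0}$ is a paired entry or a positive single. This gives (a) and (b). If $g>0$, case I is excluded, and $-g$ is the single of least absolute value. Every positive element of $z-\mathbb Z_{\ge0}$ other than $g$ is an entry. Since $i\geq2$, conditions (a) and (b) follow again.

### 4.2. Type $B_n$, $n\ge3$

Write $\Lambda=(x;a_2,\dots,a_n)$ with $a_2>\dots>a_n>0$, so that $z=x+a_2$. If $2x\notin\mathbb Z$, then $\Psi=R=\emptyset$. Otherwise there are three cases.

*Singular case: $x=0$ or $x=\pm a_j$.* Here $R=\emptyset$. For $\gamma\in\Psi$, the weight $s_\gamma\Lambda$ is $\Phi_c$-singular unless $x=a_j$ and $\gamma\in\{e_1,e_1+e_j\}$. Those two weights differ by $s_{e_j}$, so their terms cancel. This proves (4). In the remaining two cases $\Psi=P$, so (4) is trivial.

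*Nonintegral case: $x\ne0$ and $x-a_2\notin\mathbb Z$.* Here $R=\{\pm e_1\}$ and $\kappa=n-1$. We have $P\neq\emptyset$ exactly when $x>0$, and then $X(\lambda)=\mathbb P^1$ has height $\frac12$. One of $x,a_n$ is an integer and the other is not, so
$$z\ge x+a_n+n-2\ge n-\tfrac12 .$$
This is (1). Equality holds exactly in case (ii) of §2.1.

*Regular integral case.* Here $R=\Phi$, $\kappa=0$ and $v(\gamma)=(\Lambda,\gamma)$. The poset $\Phi_n$ is a chain. Let $\gamma$ be the least element of $P$. By (3), the left side of (1) minus the right side is
$$D=(\lambda,\beta-\gamma)+(\Lambda,\gamma)-1.$$

- If $\gamma=e_1+e_j$, then $x<0$ and $D\ge0$. Equality means that $a_2,\dots,a_j$ is a string and $x=1-a_j$. Regularity then forces $j=p$, which is case (i). Conversely, every weight in case (i) is of this form. The variety is $X_J$ with $J$ of type $A_{j-1}$.
- If $\gamma=e_1$, then $0<x<a_n$, so $a_n\ge\frac32$. Hence $(\lambda,\beta-\gamma)=\lambda_2\ge\lambda_n\ge1$, and $D>0$.
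- If $\gamma=e_1-e_j$, then $D\ge0$. Equality means $\lambda_2=\dots=\lambda_n=0$ and $x=a_j+1$. Regularity forces $j=2$. So $\lambda=0$, which is case (iii), and $X(\lambda)$ is the whole quadric.

This completes the proof of Theorem A. ∎

## 5. Proofs of Theorem B and Corollary C

**Lemma 8.** *Let $\Phi$ be simply laced, let $\eta,\eta'\in W\zeta$, and suppose $\eta'-\eta$ is a sum of positive roots. Then $\eta'-\eta=\varphi_1+\dots+\varphi_t$ for pairwise orthogonal positive roots $\varphi_j$ with $(\eta,\varphi_j)=-1$. In particular, $\eta'=s_{\varphi_1}\cdots s_{\varphi_t}\eta$.*

*Proof.* Write $\eta'-\eta$ as a sum of as few positive roots as possible. Then all $(\varphi_i,\varphi_j)\ge0$. Since $\eta$ and $\eta'$ have the same length,
$$0=\sum_j\big((\eta,\varphi_j)+1\big)+\sum_{i<j}(\varphi_i,\varphi_j).$$
Every term is nonnegative, so every term vanishes. ∎

### 5.1. The bijection

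By Lemma 1, the weights in the class of $\lambda$ correspond bijectively to the $R_c^+$-dominant elements $w\Lambda$ of the regular orbit $W(R)\Lambda$. These in turn correspond to the upper ideals of $R_n$, by taking the roots of positive value.

Suppose $\mu+\rho=uw\Lambda$ with $u\in W_c$. Then $R(\mu)=uR$, and $u$ carries $R^+$ to $R(\mu)^+$ and $R_n$ to $R(\mu)_n$. So the classes partition the highest weights, and $\Gamma_R$ and $\kappa$ are constant on each class. Moreover, $\mu\mapsto X(\mu)$ is a bijection from the class to the Schubert varieties for $R$.

The roots of $R_n$ on which $w_J\Lambda^-$ is positive are exactly those in $R_J\cap R_n$. Let $w_{J,c}$ be the longest element of $W(R_J\cap R_c)$. It preserves $R_J\cap R_n$, and $w_{J,c}w_J\Lambda^-$ is $R_c^+$-antidominant. Applying $*$ shows that $X(\lambda_J)=X_J$. Also
$$(\lambda_J+\rho,\beta)=\max_{\gamma\in\Phi_n}(w_J\Lambda^-,\gamma),$$
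and $\operatorname{ht}X_J=(\rho_R,\theta_J)$ for $J\neq\emptyset$. The bijection in Theorem B now follows from Theorem A.

Suppose the character is regular integral. Then $\lambda_J+\rho=w_cw_{J,c}w_J\Lambda^-$, and for $J\ne\emptyset$ its value on $\beta$ is $(-\Lambda^-,\theta_J)$. Since $-\Lambda^--\rho$ is dominant,
$$J\text{ is balanced}\iff(-\Lambda^-,\delta^\vee)=1\text{ for all }\delta\in J.\tag{8}$$
This also holds for $J=\emptyset$, because $\lambda_\emptyset+\rho-t\zeta$ is negative on $\Phi_n$ for all $t\ge0$. So all subdiagrams are balanced if and only if the character is $\rho$.

### 5.2. Counting classes and modules

A regular integral character has one class. By (8), it satisfies $u(\chi)\le d(\Gamma)$, with equality exactly at $\rho$. We now treat the other characters.

*Simply laced, nonintegral.* Every highest weight with this character has integral root system $\Phi_c$. So if $\mu+\rho=y\Lambda$ with $y\in W$, then $y\zeta=\pm\zeta$. There are thus at most two highest weights. In rank at least $2$ we have $d(\Gamma)\ge3$.

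*Simply laced, singular integral.* Let $\mu+\rho=y\Lambda$. After multiplying $y$ on the right by reflections in $S$, we may assume $yS\subset\Phi_n$. Then $\eta=y^{-1}\zeta$ satisfies $\zeta-\eta\perp S$.

By Lemma 8, $\zeta-\eta=\sum\varphi_j$ with pairwise orthogonal $\varphi_j$, and $(\zeta,\varphi_j)=1$. So $\varphi_j\in\Phi_n$. Inner products in $\Phi_n$ are nonnegative, so each $\varphi_j$ is orthogonal to $S$. Hence $\eta\in W(R)\zeta$ and $y\in W_cW(R)$. There is only one class.

Up to $W_c$, we may choose the roots of $S$ successively, each being the highest noncompact root orthogonal to the previous ones. The roots orthogonal to a highest root form a standard parabolic subsystem. So $\Gamma_R$ is isomorphic to a proper subdiagram of $\Gamma$, and $u(\chi)\le d(\Gamma_R)<d(\Gamma)$.

*Type $B_n$, $n\ge3$.* If $\chi$ is not regular integral, it determines $|x|$ and $a_2,\dots,a_n$. So there are at most two highest weights, while $d(\Gamma)=n+1$.

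*Type $C_n$, $n\ge2$.* If $2z\notin\mathbb Z$, integrality for $\Phi_c$ only allows changing all signs or none. So there are at most two highest weights.

Otherwise the highest weights correspond to the choices of signs of the singles. In case I there is one class, and $u(\chi)\le m+1<2n$. In cases II and III there are at most two classes. By §4.1, the only subdiagrams that can be balanced are $\emptyset,D_2,\dots,D_m$. So $u(\chi)\le\max(2m,1)\le2n$.

Equality requires $m=n$ and that $D_n$ be balanced. By condition (b) of §4.1, this forces $\chi=(n-\frac12,\dots,\frac12)$. For this character there are two classes, and (b) holds for every $D_i$ in both. The empty diagram is balanced in both as well, since there $2z\le1<q'+1$. So $u(\chi)=2n$.

This proves Theorem B and Corollary C. ∎

## 6. Proof of Theorem E

We use two facts about the minuscule variety attached to $(\Phi,\alpha)$.

1. Its Schubert varieties $Z_\eta$ are indexed by $\eta\in W\zeta$. We have $Z_{\eta'}\subset Z_\eta$ if and only if $\eta'-\eta$ is a sum of positive roots, and the codimension is then $(\rho,\eta'-\eta)$ [Pr].
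2. The stabilizer $H$ of $Z_\eta$ is the standard parabolic subgroup with simple roots $I=\{\alpha_i:(\eta,\alpha_i)\le0\}$. By Brion–Polo [BP], $\operatorname{Sing}Z_\eta$ is the complement of the open $H$-orbit. Equivalently, it is the union of the $Z_{\eta'}\subsetneq Z_\eta$ with $\eta'$ antidominant for $I$.

Write $\Lambda=-w\rho$ and $\eta=w^{-1}\zeta$, so that $X=Z_\eta$.

**The form in degree one.** Since $\mathfrak p^-$ is a minuscule $\mathfrak k$-module, $\mathfrak p^-\otimes F(\lambda)$ is the multiplicity-free sum of the $F(\lambda-\gamma)$ with $\gamma\in\Phi_n$ and $\lambda-\gamma$ dominant.

We recall the standard Casimir computation (cf. [EHW]). For $\mu\in\Phi_n$, choose root vectors with $(E_\mu,E_{-\mu})=1$ such that $-E_\mu$ is adjoint to $E_{-\mu}$. The standard positive form $\langle\,,\rangle_0$ is the tensor product form for which the $E_{-\mu}$ are orthonormal. Invariance gives
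$$\langle\xi,\xi'\rangle=\Big\langle-\sum_{\mu\in\Phi_n}E_{-\mu}E_\mu\,\xi,\ \xi'\Big\rangle_0 .$$
Comparing the Casimir operators of $\mathfrak g$ and $\mathfrak k$ shows that this operator acts on $F(\lambda-\gamma)$ by
$$\tfrac12\big(|\Lambda-\gamma|^2-|\Lambda|^2\big)=1-(\Lambda,\gamma).$$

**The subvarieties.** The map $\gamma\mapsto\varphi=-w^{-1}\gamma$ is a bijection from $\Phi_n$ onto the roots with $(\eta,\varphi)=-1$. It satisfies $(\Lambda,\gamma)=(\rho,\varphi)$.

The weight $\lambda-\gamma$ is dominant if and only if no compact root $\delta$ has $(\Lambda,\delta)=(\gamma,\delta)=1$. In terms of $\varphi$, this condition is:
$$\text{no simple root }\alpha_i\text{ has }(\eta,\alpha_i)=0\text{ and }(\varphi,\alpha_i)=1.\tag{9}$$
So the negative $\mathfrak k$-types $\tau$ in degree one correspond to the positive nonsimple roots $\varphi$ that satisfy $(\eta,\varphi)=-1$ and (9).

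For such a $\tau$ put $Y_\tau=Z_{\eta+\varphi}$. This assignment is injective. The codimension of $Y_\tau$ in $X$ is $(\rho,\varphi)=(\Lambda,\gamma)$, which proves the stated formula for the form. By (9), and because $\varphi$ is not simple, $\eta+\varphi$ is antidominant for $I$. Hence $Y_\tau\subset\operatorname{Sing}X$.

Conversely, let $Z_{\eta'}\subsetneq X$ with $\eta'$ antidominant for $I$. Write $\eta'-\eta=\sum\varphi_j$ as in Lemma 8. An orbit of $W(\Phi_I)$ contains only one element that is antidominant for $I$. So some $\varphi=\varphi_j$ lies outside $\Phi_I$.

If some $\alpha_i$ violates (9), replace $\varphi$ by $\varphi-\alpha_i$. This is again a positive root outside $\Phi_I$, and its inner product with $\eta$ is still $-1$. After finitely many steps (9) holds. The resulting root is not simple, since a simple root with $(\eta,\varphi)=-1$ belongs to $I$. So it corresponds to a negative $\mathfrak k$-type $\tau$. Since $\eta'-(\eta+\varphi)$ is a sum of positive roots, $Z_{\eta'}\subset Y_\tau$. Therefore $\operatorname{Sing}X=\bigcup_\tau Y_\tau$. ∎
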